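\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\PS}[1]{$(\mathrm{PS})_{#1}$}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\divg}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf A short existence proof for a class of critical $(p,q)$-Laplacian problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Candito, Marano, and Perera that the Dirichlet problem for $-\Delta_p u - \Delta_q u = \mu |u|^{q-2} u + \lambda |u|^{p-2} u + |u|^{p^\ast - 2} u$ has a nontrivial solution for each $\mu$ and all large $\lambda$. The cohomological index and the spectral theory of the $q$-Laplacian are replaced by the Borsuk-Ulam theorem and the Poincar\'e inequality on a cube. The proof works for all $1 < q < p < N$, so the original restriction $p < Nq/(N-q)$ is unnecessary. We also recover the two accompanying theorems on nonnegative solutions.
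\end{abstract}

\section{Introduction and main results}

Equations driven by the $(p,q)$-Laplacian
\[
\Delta_p\, u + \Delta_q\, u = \divg a(\nabla u), \qquad a(\xi) = |\xi|^{p-2}\, \xi + |\xi|^{q-2}\, \xi,
\]
arise in reaction-diffusion models, among others, and have an extensive literature, surveyed by Marano and Mosconi \cite{MM}. Throughout this paper $\Omega \subset \R^N$ is a bounded domain, $1 < q < p < N$, and $p^\ast = Np/(N-p)$. Right-hand sides that add a multiple of $|u|^{r-2}\, u$ to the critical power $|u|^{p^\ast - 2}\, u$ were treated by Li and Zhang \cite{LZ} for $1 < r < q$ and by Yin and Yang \cite{YY} for $p < r < p^\ast$. Candito, Marano, and Perera \cite{CMP} combined the two endpoint powers in the problem
\begin{equation} \label{problem}
\left\{\begin{aligned}
- \Delta_p\, u - \Delta_q\, u & = \mu\, |u|^{q-2}\, u + \lambda\, |u|^{p-2}\, u + |u|^{p^\ast - 2}\, u && \text{in } \Omega\\[5pt]
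u & = 0 && \text{on } \partial \Omega,
\end{aligned}\right.
\end{equation}
where $\mu \in \R$ and $\lambda > 0$. Our purpose is to give a simpler proof of their main result, which is contained in Theorem \ref{main} below. That proof occupies Sections \ref{prelim} and \ref{mainproof}. Their other two existence theorems are proved in Section \ref{nonneg}. Statements 1.1--1.4 are numbered like their counterparts in the arXiv version of \cite{CMP}.

Write $\norm[s]{\cdot}$ for the $L^s$-norm and equip $W = W^{1,p}_0(\Omega)$ with the norm $\norm{u} = \norm[p]{\nabla u}$. Put
\[
F(t) = \frac{\mu}{q}\, |t|^q + \frac{\lambda}{p}\, |t|^p + \frac{1}{p^\ast}\, |t|^{p^\ast}, \qquad f = F', \qquad u^\pm = \max \set{\pm u,0},
\]
and consider the $C^1$-functionals
\begin{align*}
\Phi(u) & = \frac{1}{p} \norm{u}^p + \frac{1}{q} \norm[q]{\nabla u}^q - \int_\Omega F(u)\, dx,\\[5pt]
\Phi^+(u) & = \frac{1}{p} \norm{u}^p + \frac{1}{q} \norm[q]{\nabla u}^q - \int_\Omega F(u^+)\, dx
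\end{align*}
on $W$. By a solution of \eqref{problem} we mean a weak solution, that is, a critical point of $\Phi$. Testing with $u^-$ shows that a critical point $u$ of $\Phi^+$ is a nonnegative solution. A \PS{c} sequence of a functional $J$ is a sequence $(u_j)$ with $J(u_j) \to c$ and $J'(u_j) \to 0$. Let
\[
S = \inf_{u \in W \setminus \set{0}} \frac{\norm{u}^p}{\norm[p^\ast]{u}^p}, \qquad c^\ast = \frac{S^{N/p}}{N}.
\]
We will prove and use the same compactness statement as in \cite{CMP}.

\begin{proposition} \label{compact}
Let $J$ be $\Phi$ or $\Phi^+$. If $J$ has a \PS{c} sequence with $c < c^\ast$ and $c \ne 0$, then a subsequence tends weakly to a nonzero critical point of $J$.
\end{proposition}

We begin with nonnegative solutions. The relevant constants are
\[
\lambda_1 = \inf_{u \in W \setminus \set{0}} \frac{\norm{u}^p}{\norm[p]{u}^p} > 0, \qquad \mu_1 = \inf_{u \in W^{1,q}_0(\Omega) \setminus \set{0}} \frac{\norm[q]{\nabla u}^q}{\norm[q]{u}^q} > 0.
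\]

\begin{theorem} \label{small}
Let $(1 - 1/N)\, p^2 + p < N$ and $1 < q < p\, (N-p)/N$. Then \eqref{problem} has a nonnegative nontrivial solution whenever $0 < \lambda < \lambda_1$ and $\mu \le \mu_1$.
\end{theorem}

Clearing denominators shows that the first hypothesis is equivalent to each of
\begin{equation} \label{equiv}
\frac{N(p-1)}{N-1} < \frac{p\, (N-p)}{N}, \qquad \frac{(p-1)\, p^2}{N-p} < \frac{N(p-1)}{N-1}, \qquad p < \frac{N(N - p^2)}{N-p}.
\end{equation}
Hence Theorem \ref{small} includes all four cases of \cite[Theorem 1.2]{CMP}. Indeed, in cases $(i)$ and $(ii)$ there, $q$ lies strictly between the two sides of the first inequality, and in case $(iv)$ between those of the second. Case $(iii)$ is our first hypothesis together with $q = N(p-1)/(N-1)$. The range of exponents in Theorem \ref{small} was found by Ho, Perera, and Sim \cite[Theorem 2.1]{HPS}, whose result gives a nontrivial solution for $0 \le \mu \le \mu_1$.

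\begin{theorem} \label{large}
Let $1 < q < p < N$. For each $\mu < \mu_1$ there is $\lambda^\ast(\mu) > 0$ such that \eqref{problem} has a nonnegative nontrivial solution whenever $\lambda \ge \lambda^\ast(\mu)$.
\end{theorem}

The main theorem allows solutions that change sign and puts no restriction on $\mu$.

\begin{theorem} \label{main}
Let $1 < q < p < N$. For each $\mu \in \R$ there is $\lambda^\ast(\mu) > 0$ such that \eqref{problem} has a nontrivial solution whenever $\lambda \ge \lambda^\ast(\mu)$.
\end{theorem}

Theorems \ref{large} and \ref{main} were obtained in \cite{CMP} under the additional hypothesis $p < q^\ast = Nq/(N-q)$. The difficult case is $\mu \ge \mu_1$, for which the proof in \cite{CMP} is the only one we know. It rests on a new linking theorem, derived from the piercing property of the Fadell-Rabinowitz index \cite{FR}. To apply that theorem one needs a sequence of eigenvalues of $-\Delta_q$ and the indices of the associated sublevel sets \cite{PAO}, the cones of regular functions built by Degiovanni and Lancelotti \cite{DL}, and a homotopy theorem of Palais \cite{Pa}. A later multiplicity result of Perera \cite{Pe}, for $\mu = 0$ and $p \le q^\ast$, also uses the cohomological index.

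Spectral information enters the linking argument because two indices must match exactly: that of a cone on which $\Phi \le 0$, and that of the complement of a cone on which $\Phi$ is positive near the origin. Our observation is that no such matching is needed, because $\Phi$ is even. It is enough to have positivity near the origin on \emph{some} subspace of finite codimension $k$, with $k$ independent of $\lambda$. It does not matter how large $k$ is, since the maximum of $\Phi$ on any fixed subspace of dimension $k+1$ tends to zero as $\lambda \to \infty$. The following classical principle then applies.

\begin{theorem} \label{minimax}
Let $J$ be an even $C^1$-functional on a Banach space $X$, let $P : X \to \R^k$ be a bounded linear map, and let $E \subset X$ be a subspace of dimension $k+1$. Suppose that $J \le 0$ on $E$ outside a bounded set and that, for some $r > 0$,
\[
\alpha := \inf \set{J(u) : Pu = 0,\ \norm{u} = r} > 0.
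\]
Then $J$ has a \PS{c} sequence for some $c$ with $\alpha \le c \le \sup J(E)$.
\end{theorem}

\begin{remark}
This is the symmetric mountain pass theorem of Ambrosetti and Rabinowitz \cite{AR} with the compactness hypothesis left out. We include its standard proof (compare \cite[Chapter 3]{Wi}). Silva and Xavier \cite{SX} applied the symmetric mountain pass theorem, with subspaces of finite codimension in place of eigenspaces, to critical $p$-Laplacian problems. They verified a local Palais-Smale condition by concentration-compactness, which we will not need.
\end{remark}

\begin{remark}
The abstract linking theorem \cite[Theorem 1.6]{CMP} applies also to functionals that are not even. We neither use it nor reprove it.
\end{remark}

\section{Preliminaries} \label{prelim}

Here we prove Proposition \ref{compact} and Theorem \ref{minimax} and record two elementary estimates. The letter $C$ denotes positive constants that may change from line to line. Besides the Sobolev and Rellich theorems, we use three textbook facts.
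\begin{itemize}
\item[(A)] A bounded sequence in $L^s(\Omega)$, $1 < s < \infty$, that converges a.e.\ converges weakly to the same limit.
\item[(B)] (Borsuk-Ulam theorem \cite[Section 4]{De}.) If $O$ is a bounded symmetric open neighborhood of $0$ in $\R^{k+1}$, then every odd continuous map $\partial O \to \R^k$ has a zero.
\item[(C)] (Deformation lemma \cite[Lemmas 2.3 and 3.1]{Wi}.) Suppose that an even $C^1$-functional $J$ on a Banach space $X$ has no \PS{c} sequence. Then for every small $\eps > 0$ there is an odd continuous map $\eta : X \to X$ that fixes each point of $\set{J < c - 2 \eps}$ and sends $\set{J \le c + \eps}$ into $\set{J \le c - \eps}$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{compact}]
Let $(u_j)$ be the sequence. Put $w_j = u_j$ if $J = \Phi$ and $w_j = u_j^+$ if $J = \Phi^+$, so that $f(w_j)\, u_j = f(w_j)\, w_j$ and
\begin{equation} \label{derivative}
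J'(u_j)\, v = \int_\Omega \big(a(\nabla u_j) \cdot \nabla v - f(w_j)\, v\big)\, dx, \quad v \in W.
\end{equation}
Fix $\theta \in (p,p^\ast)$. The function $t f(t)/\theta - F(t)$ is bounded below, so
\[
\left(\frac{1}{p} - \frac{1}{\theta}\right) \norm{u_j}^p \le J(u_j) - \frac{1}{\theta}\, J'(u_j)\, u_j + C \le C\, (1 + \norm{u_j}).
\]
Thus $(u_j)$ is bounded in $W$, and consequently $a(\nabla u_j)$ is bounded in $L^{p/(p-1)}$ and $f(w_j)$ in $L^{p^\ast/(p^\ast - 1)}$. Along a subsequence, $\norm{u_j}^p$ has a limit $\ell$, and $u_j \to u$ weakly in $W$, strongly in $L^p$, and a.e.

We show that $J'(u) = 0$. Let $D(\xi,\zeta) = (a(\zeta) - a(\xi)) \cdot (\zeta - \xi)$. Since $a$ is the gradient of a strictly convex $C^1$-function, $D(\xi,\cdot)$ is continuous, positive away from $\xi$, and increasing along rays issuing from $\xi$. Therefore $D(\xi,\zeta_j) \to 0$ implies $\zeta_j \to \xi$. The functions $z_j = \arctan (u_j - u)$ are bounded in $W$. They tend to $0$ in $L^{p^\ast}$ by dominated convergence, hence also weakly in $W$. So
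\[
\int_\Omega \frac{D(\nabla u,\nabla u_j)}{1 + (u_j - u)^2}\, dx = J'(u_j)\, z_j + \int_\Omega f(w_j)\, z_j\, dx - \int_\Omega a(\nabla u) \cdot \nabla z_j\, dx \to 0.
\]
Along a further subsequence the nonnegative integrand on the left tends to $0$ a.e., and then $\nabla u_j \to \nabla u$ a.e. By (A) we can pass to the limit in \eqref{derivative}, which gives $J'(u) = 0$.

If $u$ were $0$, then $w_j \to 0$ in $L^p$ and in $L^q$. The relations $J'(u_j)\, u_j \to 0$ and $J(u_j) - J'(u_j)\, u_j/p^\ast \to c$ would give, respectively,
\[
\ell \le \limsup_{j \to \infty}\, \norm[p^\ast]{w_j}^{p^\ast} \le (\ell/S)^{p^\ast/p}, \qquad \ell/N \le c.
\]
Here $\ell > 0$ because $c \ne 0$. The first relation then forces $\ell \ge S^{N/p}$, and the second gives $c \ge c^\ast$, which is excluded.
\end{proof}

\begin{remark}
The first and last paragraphs follow \cite{CMP,HPS} and go back to Brezis and Nirenberg \cite{BN}. In \cite{CMP} the equality $J'(u) = 0$ is ascribed to weak continuity of the derivative. As $a$ is nonlinear, this step needs more than the weak convergence of $(u_j)$. We have supplied it by the truncation method of Boccardo and Murat \cite{BM} and de Valeriola and Willem \cite{VW}.
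\end{remark}

\begin{proof}[Proof of Theorem \ref{minimax}]
Let $\Gamma$ consist of the odd continuous maps $\gamma : E \to X$ such that $\gamma(u) = u$ outside some bounded set, and put
\[
c = \inf_{\gamma \in \Gamma}\, \sup J(\gamma(E)) \le \sup J(E) < \infty.
\]
For $\gamma \in \Gamma$, the set $O = \set{u \in E : \norm{\gamma(u)} < r}$ is a bounded symmetric open neighborhood of $0$ in $E$. By (B), $P \gamma(u) = 0$ for some $u \in \partial O$. Since $\norm{\gamma(u)} = r$, we get $J(\gamma(u)) \ge \alpha$. Hence $c \ge \alpha$.

If $J$ has no \PS{c} sequence, take $\eps < c/2$ and $\eta$ as in (C), and choose $\gamma \in \Gamma$ with $J \circ \gamma \le c + \eps$. Since $\eta$ fixes the points where $J \le 0$, we have $\eta \circ \gamma \in \Gamma$. But $J \circ \eta \circ \gamma \le c - \eps$, contrary to the definition of $c$.
\end{proof}

\begin{lemma} \label{estimates}
Fix $\mu \in \R$.
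\begin{itemize}
\item[$(i)$] For all $\nu > \mu$ and $\lambda > 0$ there is $C$ such that $F(t) \le \dfrac{\nu}{q}\, |t|^q + C\, |t|^{p^\ast}$ on $\R$.
\item[$(ii)$] For each finite-dimensional subspace $E \subset W$ there is $\lambda^\ast > 0$ such that, if $\lambda \ge \lambda^\ast$, then $\sup \Phi(E) < c^\ast$ and $\Phi < 0$ on $E$ outside a bounded set.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Since $q < p < p^\ast$, the term $\lambda\, |t|^p/p$ is at most $(\nu - \mu)\, |t|^q/q$ for $t$ near $0$, and at most $C\, |t|^{p^\ast}$ for all other $t$.

$(ii)$ All norms on $E$ are equivalent, so there is $A > 0$, independent of $\lambda$, such that
\[
\Phi(u) \le \frac{A}{q} \norm[p]{u}^q - \frac{\lambda - A}{p} \norm[p]{u}^p, \quad u \in E.
\]
For $\lambda > A$, the right-hand side is negative unless $\norm[p]{u}^{p-q} \le pA/(q\, (\lambda - A))$. This bound tends to $0$ as $\lambda \to \infty$, and hence so does $\sup \Phi(E)$.
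\end{proof}

\section{Proofs of Theorems \ref{small} and \ref{large}} \label{nonneg}

This section is not needed for Theorem \ref{main}. We use the mountain pass theorem in the following form \cite[Theorem 2.2]{BN}: if $J \in C^1(W,\R)$, $J(0) = 0$, $J \ge \alpha > 0$ on the sphere $\norm{u} = r$, and $J(e) \le 0$ for some $e$ with $\norm{e} > r$, then $J$ has a \PS{c} sequence with $\alpha \le c \le \max_{0 \le t \le 1} J(te)$.

\begin{lemma} \label{pass}
Suppose that $\Phi^+(u) \ge b \norm{u}^p - C \norm{u}^{p^\ast}$ on $W$ with $b > 0$, and that some nonnegative $e \in W$ satisfies $\Phi(e) < 0$ and $\max_{0 \le t \le 1} \Phi(te) < c^\ast$. Then \eqref{problem} has a nonnegative nontrivial solution.
\end{lemma}

\begin{proof}
We have $\Phi^+(te) = \Phi(te)$ for $t \ge 0$. The mountain pass theorem with a small $r$ yields a \PS{c} sequence of $\Phi^+$ with $0 < c < c^\ast$, and Proposition \ref{compact} applies.
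\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
The lower bound in Lemma \ref{pass} holds with $b = (1 - \lambda/\lambda_1)/p$, by the definitions of $\lambda_1$, $\mu_1$, and $S$. To find $e$ we use a Sobolev extremal cut off to a shrinking support, as in \cite{HPS}. Cutting by height will let us treat all $q$ at once.

By \cite{Au,Ta}, a positive multiple $U$ of $(1 + |x|^{p/(p-1)})^{-(N-p)/p}$ satisfies $\int_{\R^N} U^{p^\ast} dx = 1$ and $\int_{\R^N} |\nabla U|^p\, dx = S$. With $\kappa = (N-p)/(p-1)$, the formula for $U$ gives
\[
U(x) \le C\, (1 + |x|)^{-\kappa}, \qquad |\nabla U(x)| \le C\, (1 + |x|)^{-(N-1)/(p-1)}.
\]
The first and third inequalities in \eqref{equiv} allow us to fix $s$ and $\sigma$ with
\[
\max \set{q,\frac{N(p-1)}{N-1}} < s < \frac{p\, (N-p)}{N}, \qquad \sigma > p, \qquad N \left(1 - \frac{\sigma}{\kappa}\right) > p.
\]
Then $|\nabla U|^s$ is integrable on $\R^N$. So is $U^{p^\ast - 1}$, because $\kappa\, (p^\ast - 1) = N + p/(p-1)$. Translate $\Omega$ so that it contains $0$ and define
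\[
v_\eps(x) = \eps^{-(N-p)/p}\, \big(U(x/\eps) - \eps^\sigma\big)^+.
\]
This function vanishes outside a ball $B_\eps$ about $0$ of radius $C \eps^{1 - \sigma/\kappa}$, whose measure is $o(\eps^p)$ as $\eps \to 0$. For small $\eps$ we therefore have $v_\eps \in W$. Rescaling gives
\[
\norm{v_\eps}^p \le S, \qquad \norm[p]{v_\eps}^p \ge K \eps^p
\]
with a constant $K > 0$, and by convexity of $t \mapsto (t^+)^{p^\ast}$,
\[
\norm[p^\ast]{v_\eps}^{p^\ast} \ge 1 - p^\ast \eps^\sigma \int_{\R^N} U^{p^\ast - 1}\, dx = 1 - o(\eps^p).
\]
Moreover, since $|\xi|^q \le 1 + |\xi|^s$ and $N(1 - s/p) > p$,
\[
\mu_1 \norm[q]{v_\eps}^q \le \norm[q]{\nabla v_\eps}^q \le |B_\eps| + \eps^{N(1 - s/p)} \int_{\R^N} |\nabla U|^s\, dx = o(\eps^p).
\]
Fix $T > 0$ with $S\, T^p/p < T^{p^\ast}/p^\ast$. Uniformly for $0 \le t \le T$,
\[
\Phi(t v_\eps) \le (S - \lambda K \eps^p)\, \frac{t^p}{p} - \frac{t^{p^\ast}}{p^\ast} + o(\eps^p) \le \frac{1}{N}\, (S - \lambda K \eps^p)^{N/p} + o(\eps^p).
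\]
For small $\eps$ the middle expression is negative at $t = T$ and the last one is less than $c^\ast$. So Lemma \ref{pass} applies with $e = T v_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Lemma \ref{estimates} $(i)$ with $\nu = \mu_1$ gives $\Phi^+(u) \ge \norm{u}^p/p - C \norm{u}^{p^\ast}$ on $W$, for each $\lambda > 0$. Fix a nonnegative $v \in W \setminus \set{0}$ and take $\lambda^\ast$ from Lemma \ref{estimates} $(ii)$ with $E = \R v$. For $\lambda \ge \lambda^\ast$, Lemma \ref{pass} applies with $e$ a large positive multiple of $v$.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Poincar\'e inequality \cite[Section 5.8.1]{Ev} and scaling, there is $c_0 = c_0(N,q) > 0$ such that, on every open cube $Q$ of side $h$,
\[
\int_Q |\nabla u|^q\, dx \ge \frac{c_0}{h^q} \int_Q |u|^q\, dx \qquad \text{if } u \in W^{1,q}(Q) \text{ and } \int_Q u\, dx = 0.
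\]
Choose $h$ so small that $\nu := c_0/h^q > \mu$, and let $Q_1,\dots,Q_k$ be the cubes of a grid of mesh $h$ that meet $\Omega$. Extend functions in $W$ by zero outside $\Omega$ and define
\[
P : W \to \R^k, \qquad Pu = \left(\int_{Q_1} u\, dx,\dots,\int_{Q_k} u\, dx\right).
\]
Let $E$ be any subspace of $W$ of dimension $k+1$. None of these choices involves $\lambda$. Let $\lambda^\ast(\mu)$ be the number given for $E$ by Lemma \ref{estimates} $(ii)$, and fix $\lambda \ge \lambda^\ast(\mu)$.

If $Pu = 0$, summing over the cubes gives $\norm[q]{\nabla u}^q \ge \nu \norm[q]{u}^q$. By Lemma \ref{estimates} $(i)$ and the Sobolev inequality,
\[
\Phi(u) \ge \frac{1}{p} \norm{u}^p - C \norm{u}^{p^\ast} \qquad \text{whenever } Pu = 0.
\]
So the even functional $\Phi$ satisfies the hypotheses of Theorem \ref{minimax} for small $r > 0$. It therefore has a \PS{c} sequence with $0 < c \le \sup \Phi(E) < c^\ast$, and Proposition \ref{compact} provides a nontrivial solution.
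\end{proof}

\end{document}
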